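\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{A short proof of the uniqueness of potentials and semilinear terms
with partial Cauchy data in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Imanuvilov and
Yamamoto on recovering the potential and the semilinear term of a planar
elliptic equation from Cauchy data on any open part of the boundary.
The phases are high powers of one holomorphic function, no stationary phase
is needed, and the potentials may be merely bounded.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^2$ is a bounded domain whose boundary is
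smooth. We fix a nonempty relatively open set $\tG\subset\partial\Omega$ and
put $\Gamma_0=\partial\Omega\setminus\tG$. Coefficients and solutions are
real-valued. To the problem
\begin{equation}\label{bvp}
\Delta u+q(x)u-f(x,u)=0\quad\mbox{in }\Omega,\qquad u|_{\Gamma_0}=0
\end{equation}
we attach the partial Cauchy data
$$
\mathcal C_{q,f}=\bigl\{(u,\partial_\nu u)|_{\tG}\,;\
u\in H^1(\Omega)\mbox{ solves (\ref{bvp})}\bigr\},
$$
where $\nu$ denotes the outer unit normal. The inverse problem is to
{\it recover $q$ and $f$ from $\mathcal C_{q,f}$.}

The semilinear terms are subject to
\begin{equation}\label{reg}
f,\ \partial_yf,\ \partial_y^2f\in C^0(\overline\Omega\times\mathbb R),
\qquad f(\cdot,0)=0,
\end{equation}
and, for some $p>1$ and $p_1,C_1,C_2,C_3>0$ and all $(x,y)\in\Omega\times\mathbb R$, to
\begin{equation}\label{coer}
f(x,y)y\ge C_1|y|^{p+1}-C_2,
\end{equation}
\begin{equation}\label{growth}
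|\partial_yf(x,y)|\le C_3(1+|y|^{p_1}).
\end{equation}
The main theorem concerns the potential.

\begin{theorem}\label{T1}
For $j=1,2$, let $q_j\in L^\infty(\Omega)$ and let $f_j$ satisfy
(\ref{reg})--(\ref{growth}) and $\partial_yf_j(\cdot,0)=0$.
If $\mathcal C_{q_1,f_1}=\mathcal C_{q_2,f_2}$, then $q_1=q_2$ a.e.\ in $\Omega$.
\end{theorem}

\noindent{\bf Remark 1.} {\it The Dirichlet problem is not assumed to be
uniquely solvable. As in \cite{IY}, condition (\ref{coer}) can be replaced by
a bound for the $H^1(\Omega)$ norm of solutions by a continuous function of
the $H^{1/2}(\partial\Omega)$ norm of their traces. It is used only to obtain
such a bound, in (\ref{energy}).}

\medskip
\noindent{\bf Remark 2.} {\it In \cite{IY} the set $\Gamma_0$ is the complement
of the closure of $\tG$, and the relative boundary of $\tG$ is neglected:
solutions with the same data are taken to agree on all of $\partial\Omega$.
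Our definition of $\Gamma_0$ builds in this convention. The two definitions
give the same data whenever that relative boundary has length zero.}

\medskip
Let $\mathcal U_j$ be the set of continuous paths $F:[0,1]\to H^2(\Omega)$
such that $F(0)=0$ and every $F(t)$ solves (\ref{bvp}) with
$(q,f)=(q_j,f_j)$. We write
$$
\mathcal O_F=\{(x,F(t)(x))\,;\ x\in\Omega,\ 0\le t\le1\},\qquad
\mathcal O=\bigcup_{F\in\mathcal U_1\cup\,\mathcal U_2}\mathcal O_F .
$$
The second theorem identifies the semilinear term on this set.

\begin{theorem}\label{T2}
Let $q_1=q_2=q\in L^\infty(\Omega)$ and let $f_1,f_2$ satisfy
(\ref{reg})--(\ref{growth}). If $\mathcal C_{q,f_1}=\mathcal C_{q,f_2}$,
then $f_1=f_2$ on $\mathcal O$.
\end{theorem}

\noindent{\bf Corollary.} {\it Under the hypotheses of Theorem \ref{T1},
$q_1=q_2$ a.e.\ in $\Omega$ and $f_1=f_2$ on $\mathcal O$.}

\medskip
These statements are due to Imanuvilov and Yamamoto \cite{IY}. They assume in
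addition that $q_j\in C^{2+\alpha}(\overline\Omega)$ and that
$\partial_y^2f_j$ grows polynomially. In Theorem \ref{T2} they also take $f_j$
of class $C^{3+\alpha}$ and paths in $C^{2+\alpha}(\overline\Omega)$.

For the linear equation with full data, Bukhgeim \cite{Bu} introduced
holomorphic phases with a nondegenerate critical point. Full data are now
known to determine potentials in $L^p$, $p>1$, by C\^arstea and Wang \cite{CW}
and Feizmohammadi \cite{Fe}. For data on an arbitrary subboundary, uniqueness
was proved by Imanuvilov, Uhlmann and Yamamoto \cite{IUY} in the class
$C^{2+\alpha}$. Guillarmou and Tzou \cite{GT} simplified the construction of
the phase and treated $C^{1+\alpha}$ potentials on Riemann surfaces, and the
class $W^1_p$, $p>2$, was reached in \cite{IY0}. These partial data proofs
construct Morse phases, expand the solutions in a large parameter with
several correction terms, and apply stationary phase.

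For semilinear equations, linearization of the boundary data goes back to
Isakov \cite{Is}. It was applied to elliptic equations with full data by Isakov
and Sylvester \cite{IS} and Isakov and Nachman \cite{IN}. Johansson, Nurminen
and Salo \cite{JNS} carried it out for full Cauchy data without
well-posedness. This method leaves the linear theorem to be quoted. The proof
in \cite{IY} instead runs the construction of \cite{IUY} and completes it by a
Newton--Kantorovich iteration.

We linearize and then prove the linear theorem from the beginning. Take a
holomorphic function $h$, real on $\Gamma_0$, with a single zero, and use the
phases
$$
\varphi_n+i\psi_n=(h/t)^n,\qquad t>0\mbox{ small and fixed},\quad n\to\infty .
$$
The harmonic functions $e^{\pm\varphi_n}\sin\psi_n$ vanish on $\Gamma_0$. Their
product $\sin^2\psi_n$ tends to $0$ on $\{|h|<t\}$ and weakly to $\frac12$
elsewhere. The main term is thus of order one, and any remainder that tends to
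zero can be discarded. One Carleman estimate, whose constant does not depend on
the phase, gives such remainders. It also gives the unique continuation and
solvability needed to linearize. Apart from elementary complex and functional
analysis, we use only the Sobolev and trace theorems and the regularity and
Fredholm theory of the Dirichlet problem for the Laplacian.

Several ingredients are borrowed. Phases that are real on $\Gamma_0$, and
Carleman estimates obtained by factoring the Laplacian, come from \cite{IUY};
for weights that are not Morse see also \cite{CLT}. Passing from a Carleman
estimate to solutions by duality is standard, as in \cite{KSU,IUY}.
Proposition \ref{Phol}\,A is known \cite[Section 2.2]{GT}, and we include an
elementary proof. The linearization follows the scheme of \cite{JNS}. The
energy bound and the continuation argument of Section 2 are from \cite{IY}.
To our knowledge the use of the phases $(h/t)^n$, together with an estimate
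uniform in the phase, is new.

Section 2 states two propositions on the semilinear equation and derives
Theorem \ref{T2} from them. Section 3 contains the linear tools. In Section 4,
which does not use Theorem \ref{T2}, we prove the two propositions and
Theorem \ref{T1}.

\section{Proof of Theorem 2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2(\Omega)$, and set $P_ju=\Delta u+q_ju-f_j(x,u)$ and
$$
X=\{w\in H^2(\Omega)\cap H^1_0(\Omega)\,;\ \partial_\nu w|_{\tG}=0\},\qquad
Y=\{u\in H^2(\Omega)\,;\ u|_{\Gamma_0}=0\}.
$$
Recall that $H^2(\Omega)\subset C^0(\overline\Omega)$. In the next two
propositions $q_j\in L^\infty(\Omega)$ and $f_j$ satisfies
(\ref{reg})--(\ref{growth}).

\begin{proposition}\label{Pcomp}
Let $u\in Y$ with $\|u\|_{H^2}\le M$. Let $\widetilde u\in H^1(\Omega)$ satisfy
$P_2\widetilde u=0$ and $\widetilde u|_{\Gamma_0}=0$, and have the same Cauchy
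data on $\tG$ as $u$. Then $u-\widetilde u\in X$ and
$$
\|\widetilde u\|_{H^2}\le C_M,\qquad \|u-\widetilde u\|_{H^2}\le C_M\|P_2u\|,
$$
where $C_M$ does not depend on $u$ and $\widetilde u$.
\end{proposition}

\begin{proposition}\label{Plin}
Assume $\mathcal C_{q_1,f_1}=\mathcal C_{q_2,f_2}$. If $u_1,u_2\in Y$ satisfy
$P_ju_j=0$ and $u_1-u_2\in X$, then
$$
q_1-\partial_yf_1(x,u_1)=q_2-\partial_yf_2(x,u_2)\quad\mbox{a.e.\ in }\Omega .
$$
\end{proposition}

Granting these, we prove Theorem \ref{T2}. By symmetry it suffices to consider
$F\in\mathcal U_1$. Put $u_t=F(t)$, and let $\widetilde u_t$ be a solution of
the second problem with the same Cauchy data on $\tG$. Set
$$
b=f_1-f_2,\qquad \beta(t)=\max_{x\in\overline\Omega}|b(x,u_t(x))| .
$$
Since $P_2u_t=b(x,u_t)$, Proposition \ref{Pcomp} shows that the functions
$\widetilde u_t$ are uniformly bounded and that
$\|u_t-\widetilde u_t\|_{L^\infty}\le C\beta(t)$. By Proposition \ref{Plin} and
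continuity in $x$,
\begin{equation}\label{db}
|\partial_yb(x,u_t)|=|\partial_yf_2(x,\widetilde u_t)-\partial_yf_2(x,u_t)|
\le C\beta(t)\quad\mbox{in }\overline\Omega,
\end{equation}
with $C$ independent of $t$.

Suppose that $\beta(s)=0$ and $t>s$. Each number between $u_s(x)$ and $u_t(x)$
equals $u_{t'}(x)$ for some $t'\in[s,t]$. So (\ref{db}) and the mean value
theorem give
$$
\beta(t)\le C\|u_t-u_s\|_{L^\infty}\max_{[s,t]}\beta .
$$
Choose $\eta>0$ such that $C\|u_t-u_s\|_{L^\infty}\le\frac12$ whenever
$|t-s|\le\eta$. Then $\beta(s)=0$ forces $\beta=0$ on $[s,s+\eta]\cap[0,1]$.
As $\beta(0)=0$, finitely many steps give $\beta\equiv0$, that is,
$f_1=f_2$ on $\mathcal O_F$. $\blacksquare$

\section{Preliminaries for the proof of Theorem 1}

\noindent{\bf Notations.} We identify $x$ with $z=x_1+ix_2$ and $\nu$ with
$\nu_1+i\nu_2$, and use
$\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
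$\partial_{\overline z}=\frac12(\partial_{x_1}+i\partial_{x_2})$.
A {\it phase} is a function $\Phi=\varphi+i\psi\in C^\infty(\overline\Omega)$
that is holomorphic in $\Omega$ and real on $\Gamma_0$. Its critical points are
not restricted in any way. We put $\rho=1+|\Phi'|$. For
$q\in L^\infty(\Omega)$ let
$$
L_q=\Delta+q,\qquad S_q=\{v\in Y\,;\ L_qv=0\},
$$
and let $\overline{S_q}$ be the closure of $S_q$ in $L^2(\Omega)$.
By Green's formula,
\begin{equation}\label{green}
(u,L_qw)=(L_qu,w),\qquad u\in Y,\ w\in X .
\end{equation}

\begin{proposition}\label{Phol}
{\bf A)} For each real $b\in H^1(\Omega)$ there is a holomorphic
$g\in H^1(\Omega)$ with $\Imag g=b$ on $\Gamma_0$ and
$\|g\|_{H^1}\le C\|b\|_{H^1}$. If $b\in C^\infty(\overline\Omega)$, then
$g\in C^\infty(\overline\Omega)$.

\noindent{\bf B)} For each $z_0\in\Omega$ there is a phase $h$ such that
$|h(z)|/|z-z_0|$ is bounded above and below by positive constants.
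\end{proposition}

\noindent{\bf Proof.} A) Let $\gamma_1,\dots,\gamma_m$ be the inner contours of
$\partial\Omega$. Let $\omega_j$ be the harmonic function equal to $1$ on
$\gamma_j$ and to $0$ on the rest of $\partial\Omega$. A harmonic
$U\in H^1(\Omega)$ has a single-valued conjugate exactly when its fluxes
through the $\gamma_j$,
$$
\Pi U=\Bigl(\int_\Omega\nabla U\cdot\nabla\omega_j\,dx\Bigr)_{j=1}^m\in\mathbb R^m,
$$
vanish. Let $\mathcal E$ be the space of harmonic functions with boundary
values in $C_0^\infty(\tG)$. If $c\in\mathbb R^m$ is orthogonal to
$\Pi\mathcal E$, then $\omega=\sum c_j\omega_j$ satisfies
$\int_{\partial\Omega}U\partial_\nu\omega\,d\sigma=0$ for all $U\in\mathcal E$.
Thus $\partial_\nu\omega=0$ on $\tG$. Since $\omega$ is locally constant on
$\partial\Omega$, the holomorphic function $\partial_z\omega$ vanishes on
$\tG$, hence everywhere. As $\omega=0$ on the outer contour, $c=0$. Therefore
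$\Pi$ has a linear right inverse $R:\mathbb R^m\to\mathcal E$.

Now let $U$ be the harmonic function with the same trace as $b$. Take the
holomorphic $g$ with $\Imag g=U-R\Pi U$ and $\int_\Omega\Real g\,dx=0$. The bound
and the smoothness follow from the Cauchy--Riemann equations and Poincar\'e's
inequality.

B) Join $z_0$ to a point $z_1\notin\overline\Omega$ by an arc that meets
$\partial\Omega$ only in $\tG$. Off this arc, and so near the compact set
$\Gamma_0$, the argument of $(z-z_0)/(z-z_1)$ has a smooth branch. Choose
$b\in C^\infty(\overline\Omega)$ equal to this branch on $\Gamma_0$, take $g$
from A), and put $h=e^{-g}(z-z_0)/(z-z_1)$. $\blacksquare$

\medskip
In the following Carleman estimate it is essential that $C$ and $\delta$ do not
depend on the phase.

\begin{proposition}\label{Pcarl}
For each $K>0$ there are $C,\delta>0$ such that, if $\|q\|_{L^\infty}\le K$ and
$\Phi$ is a phase with $\|\rho^{-1}\|_{L^4}\le\delta$, then
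\begin{equation}\label{carl}
\|\rho e^\varphi w\|\le C\|e^\varphi L_qw\|,\qquad w\in X .
\end{equation}
Moreover there is $C_K$ such that, whenever $\|q\|_{L^\infty}\le K$,
\begin{equation}\label{ucp}
\|w\|_{H^2}\le C_K\|L_qw\|,\qquad w\in X .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $\Phi$ be any phase and put
$A=e^\Phi\partial_zw\in H^1(\Omega)$. Then
$4\partial_{\overline z}A=e^\Phi\Delta w$. Since $w=0$ on $\partial\Omega$, we
have there $\nu A=\frac12e^\Phi\partial_\nu w$, which is zero on $\tG$ and real
on $\Gamma_0$.

Solve $\Delta\theta=4\overline A$ with $\theta\in H^2\cap H^1_0$, and apply
Proposition \ref{Phol}\,A to $b=\Real\partial_z\theta$. The function
$B=\partial_z\theta+ig$ satisfies
$$
\partial_{\overline z}B=\overline A,\qquad \Real B|_{\Gamma_0}=0,\qquad
\|B\|_{H^1}\le C\|A\|,
$$
where $C$ depends only on $\Omega$ and $\tG$. The integral
$\int_\Omega\partial_{\overline z}(AB)\,dx
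=\frac12\int_{\partial\Omega}\nu AB\,d\sigma$ is purely imaginary. Hence
$$
\|A\|^2=-\Real\int_\Omega B\,\partial_{\overline z}A\,dx
\le C\|A\|\,\|e^\varphi\Delta w\| .
$$
Put $W=e^\varphi w\in H^1_0(\Omega)$. Since $\varphi$ is harmonic,
$\int_\Omega\nabla\varphi\cdot\nabla(W^2)\,dx=0$, and so
$$
4\|A\|^2=\|\nabla W-W\nabla\varphi\|^2=\|\nabla W\|^2+\|\Phi'W\|^2 .
$$
With the Poincar\'e and Sobolev inequalities, the last two displays give
\begin{equation}\label{free}
\|W\|_{L^4}+\|\rho W\|\le C_0\|e^\varphi\Delta w\|,\qquad C_0=C_0(\Omega,\tG).
\end{equation}

Now let $\|\rho^{-1}\|_{L^4}\le\delta:=(2KC_0)^{-2}$. By H\"older's inequality,
$$
\|qW\|^2\le K^2\|\rho W\|\,\|W\|_{L^4}\|\rho^{-1}\|_{L^4}
\le\tfrac14\|e^\varphi\Delta w\|^2 .
$$
Therefore
\begin{equation}\label{absorb}
\|e^\varphi\Delta w\|\le2\|e^\varphi L_qw\|,
\end{equation}
and (\ref{carl}) follows from (\ref{free}).

Finally take $\Phi=\tau h$, with $h$ from Proposition \ref{Phol}\,B. As
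$h'\ne0$ a.e., we can fix $\tau$ so large that $\|\rho^{-1}\|_{L^4}\le\delta$.
Then (\ref{absorb}) and $\|w\|_{H^2}\le C\|\Delta w\|$ give (\ref{ucp}).
$\blacksquare$

\begin{proposition}\label{Psolv}
Let $q\in L^\infty(\Omega)$. Then $L_q:Y\to L^2(\Omega)$ has a bounded right
inverse $G_q$, and the orthogonal complement of $S_q$ in $L^2(\Omega)$ is $L_qX$.
\end{proposition}

\noindent{\bf Proof.} We first show that, for $v,k\in L^2(\Omega)$,
\begin{equation}\label{adj}
(v,L_qu)=(k,u)\ \mbox{ for all }u\in Y\quad\Longrightarrow\quad v\in X,\ \ L_qv=k .
\end{equation}
Let $w\in H^2\cap H^1_0$ solve $\Delta w=k-qv$. The hypothesis becomes
$(v-w,\Delta u)=\int_{\partial\Omega}u\,\partial_\nu w\,d\sigma$ for $u\in Y$.
Taking $u\in H^2\cap H^1_0$ gives $v=w$. Taking $u$ with trace in
$C_0^\infty(\tG)$ then gives $\partial_\nu w|_{\tG}=0$.

The space $L_qY$ is closed, because it contains $L_q(H^2\cap H^1_0)$, which is
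closed and of finite codimension. By (\ref{adj}) and (\ref{ucp}), only $0$ is
orthogonal to it. So $L_q$ maps the Hilbert space $Y$ onto $L^2(\Omega)$, and
$G_q$ exists.

By (\ref{green}), $L_qX\perp S_q$. Conversely let $k\perp S_q$. For $u\in Y$ we
have $u-G_qL_qu\in S_q$, hence $(k,u)=(G_q^*k,L_qu)$, where $G_q^*$ is the
adjoint in $L^2(\Omega)$. By (\ref{adj}), $k\in L_qX$. $\blacksquare$

\section{Proof of Theorem 1}

We begin with the complex geometric optics solutions. Each is obtained by one
orthogonal projection.

\begin{proposition}\label{Pcgo}
Let $\|q\|_{L^\infty}\le K$ and let $\Phi$ be a phase with
$\|\rho^{-1}\|_{L^4}\le\delta$, where $C,\delta$ are as in Proposition
\ref{Pcarl}. Then there is $r\in L^2(\Omega)$ such that
$$
e^\varphi(\sin\psi-r)\in\overline{S_q},\qquad \|r\|\le CK\|\rho^{-1}\sin\psi\| .
$$
\end{proposition}

\noindent{\bf Proof.} By Proposition \ref{Psolv}, the orthogonal complement of
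the closed space $e^{-\varphi}\overline{S_q}$ is $e^\varphi L_qX$. Let
$r=e^\varphi L_qw$, $w\in X$, be the projection of $\sin\psi$ onto this
complement. Then $\sin\psi-r\in e^{-\varphi}\overline{S_q}$. The function
$e^\varphi\sin\psi=\Imag e^\Phi$ is harmonic and lies in $Y$. So (\ref{green})
and (\ref{carl}) yield
$$
\|r\|^2=(e^\varphi\sin\psi,L_qw)=(q\sin\psi,e^\varphi w)
\le K\|\rho^{-1}\sin\psi\|\,\|\rho e^\varphi w\|
\le CK\|\rho^{-1}\sin\psi\|\,\|r\| .\quad\blacksquare
$$

\begin{proposition}\label{Pdens}
Let $V_1,V_2,Q\in L^\infty(\Omega)$. If $\int_\Omega Qv_1v_2\,dx=0$ for all
$v_1\in S_{V_1}$ and $v_2\in S_{V_2}$, then $Q=0$ a.e.
\end{proposition}

\noindent{\bf Proof.} The hypothesis extends by continuity to
$v_j\in\overline{S_{V_j}}$. Fix $K>\max_j\|V_j\|_{L^\infty}$ and the
corresponding $\delta$. Let $z_0\in\Omega$ be a Lebesgue point of $Q$, and take
$h$ from Proposition \ref{Phol}\,B. The set
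$$
D_t=\{z\in\Omega\,;\ |h(z)|<t\}
$$
lies, for small $t$, between two discs about $z_0$ with radii comparable to
$t$. Fix any $t>0$ so small that $|D_t|<\delta^4$, and consider the phases
$$
\Phi_n=\varphi_n+i\psi_n=(h/t)^n,\qquad \rho_n=1+|\Phi_n'| .
$$
On $D_t$ we have $\psi_n\to0$. Outside $D_t$ we have
$\rho_n\ge n|h'|/t\to\infty$ a.e. By dominated convergence,
$$
\limsup_{n\to\infty}\|\rho_n^{-1}\|_{L^4}\le|D_t|^{1/4}<\delta,\qquad
\|\rho_n^{-1}\sin\psi_n\|\to0 .
$$
For large $n$, apply Proposition \ref{Pcgo} to $(V_1,\Phi_n)$ and to
$(V_2,-\Phi_n)$. We get
$$
e^{\varphi_n}(\sin\psi_n-r_{1,n})\in\overline{S_{V_1}},\qquad
e^{-\varphi_n}(\sin\psi_n+r_{2,n})\in\overline{S_{V_2}},\qquad \|r_{j,n}\|\to0 .
$$
The exponentials cancel in the product, so the hypothesis gives
\begin{equation}\label{sin}
\int_\Omega Q\sin^2\psi_n\,dx\to0 .
\end{equation}

We now compute this limit. The part over $D_t$ tends to zero. On the rest write
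$\sin^2\psi_n=\frac12-\frac12\Real e^{2i\psi_n}$. Let $\chi$ be smooth with
compact support in the open set $\{z\in\Omega\,;\ |h|>t,\ h'\ne0\}$. Since
$\partial_ze^{2i\psi_n}=\Phi_n'e^{2i\psi_n}$,
$$
\int_\Omega\chi e^{2i\psi_n}dx
=-\int_\Omega\partial_z\Bigl(\frac{\chi}{\Phi_n'}\Bigr)e^{2i\psi_n}dx
=\int_\Omega\Bigl(\frac th\Bigr)^n
\Bigl(\chi-\frac1n\partial_z\Bigl(\frac{\chi h}{h'}\Bigr)\Bigr)e^{2i\psi_n}dx\to0 .
$$
Such $\chi$ are dense in $L^1(\Omega\setminus D_t)$, because $\{|h|=t\}$ and
$\{h'=0\}$ are null sets. Hence
$\int_{\Omega\setminus D_t}Qe^{2i\psi_n}dx\to0$, and (\ref{sin}) becomes
$$
\int_{\Omega\setminus D_t}Q\,dx=0 .
$$
This holds for all small $t$. Letting $t\to0$ gives $\int_\Omega Q\,dx=0$, and
therefore $\int_{D_t}Q\,dx=0$ for all small $t$. Dividing by $|D_t|$ and letting
$t\to0$ again, we find $Q(z_0)=0$. $\blacksquare$

\medskip
It remains to pass from the semilinear equation to the linear one.

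\medskip
\noindent{\bf Proof of Proposition \ref{Pcomp}.} By (\ref{reg}), (\ref{growth})
and the embeddings $H^1\subset L^s$, $s<\infty$, the function
$\Delta\widetilde u=f_2(x,\widetilde u)-q_2\widetilde u$ lies in $L^2(\Omega)$,
with norm bounded in terms of $\|\widetilde u\|_{H^1}$. Since
$w=u-\widetilde u\in H^1_0(\Omega)$, elliptic regularity gives
$w\in H^2(\Omega)$, and so $w\in X$.

By (\ref{coer}) and $p>1$, the function $q_2(x)y^2-f_2(x,y)y$ is bounded above.
Multiplying the equation by $\widetilde u$, we obtain
\begin{equation}\label{energy}
\|\nabla\widetilde u\|^2=\int_{\tG}u\,\partial_\nu u\,d\sigma
+\int_\Omega\bigl(q_2\widetilde u^2-f_2(x,\widetilde u)\widetilde u\bigr)dx
\le C(M^2+1).
\end{equation}
Poincar\'e's inequality for $w$ now bounds $\|\widetilde u\|_{H^1}$. This bounds
$\|\Delta w\|$, and hence $\|\widetilde u\|_{H^2}$, in terms of $M$. Finally,
$$
P_2u=P_2u-P_2\widetilde u=L_Vw,\qquad
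V=q_2-\int_0^1\partial_yf_2(x,\widetilde u+sw)\,ds .
$$
Here $\|V\|_{L^\infty}$ is bounded in terms of $M$, so (\ref{ucp}) completes the
proof. $\blacksquare$

\medskip
\noindent{\bf Proof of Proposition \ref{Plin}.} Put
$V_j=q_j-\partial_yf_j(x,u_j)$. Then $P_j(u_j+d)=L_{V_j}d-N_j(d)$, where
$$
N_j(d)=f_j(x,u_j+d)-f_j(x,u_j)-\partial_yf_j(x,u_j)d .
$$
We have $N_j(0)=0$ and, by (\ref{reg}), on the unit ball of $H^2(\Omega)$,
\begin{equation}\label{quad}
\|N_j(d)-N_j(d')\|\le C(\|d\|_{H^2}+\|d'\|_{H^2})\|d-d'\|_{H^2}.
\end{equation}

Fix $v_1\in S_{V_1}$ and $v_2\in S_{V_2}$. For small $\epsilon>0$, (\ref{quad})
shows that $d\mapsto\epsilon v_1+G_{V_1}N_1(d)$ is a contraction of the ball
$\{d\in Y\,;\ \|d-\epsilon v_1\|_{H^2}\le\epsilon\}$ into itself. Its fixed point
$d_1$ satisfies
$$
P_1(u_1+d_1)=0,\qquad \|d_1-\epsilon v_1\|_{H^2}=O(\epsilon^2).
$$
By hypothesis the second problem has a solution $u_2+d_2\in H^1(\Omega)$ with
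the same Cauchy data on $\tG$ as $u_1+d_1$. These are also the data of
$u_2+d_1$, and $\|P_2(u_2+d_1)\|=O(\epsilon)$. Proposition \ref{Pcomp}, with
$u=u_2+d_1$, gives $d_1-d_2\in X$ and $\|d_2\|_{H^2}=O(\epsilon)$.
Since $L_{V_j}d_j=N_j(d_j)$, it follows that
$$
L_{V_2}(d_1-d_2)=(V_2-V_1)d_1+N_1(d_1)-N_2(d_2)
=\epsilon(V_2-V_1)v_1+O_{L^2}(\epsilon^2).
$$
By (\ref{green}) the left-hand side is orthogonal to $v_2$. Dividing by
$\epsilon$ and letting $\epsilon\to0$, we get
$\int_\Omega(V_2-V_1)v_1v_2\,dx=0$. Proposition \ref{Pdens} now gives
$V_1=V_2$. $\blacksquare$

\medskip
Theorem \ref{T1} is the case $u_1=u_2=0$ of Proposition \ref{Plin}, because
$f_j(\cdot,0)=\partial_yf_j(\cdot,0)=0$. The Corollary follows by applying
Theorem \ref{T1} and then Theorem \ref{T2}. $\blacksquare$

\end{document}
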